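\documentclass[11pt]{article}
\usepackage[top=1.1in, left=1in, right=1in, bottom=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[titletoc,title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{A Sharp Bound on the Total Motion of a Markov Chain\\ and Its Critical Timescales at Any Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probability distribution of an $n$-state Markov chain with exponentially small transition rates changes on at most $n-1$ timescales, which are given by optimal W-graphs. This is a statement about the zero-temperature limit. We show that both the count and the role of W-graphs persist for arbitrary rates, with no small parameter and no assumption on time-reversibility or symmetry. First, we prove that the distribution of any continuous-time chain with $n$ states traces a curve of length at most $n-1$ in the total variation metric. The constant is optimal and is approached by metastable chains. Second, we bound the speed of the whole transition matrix, at every time, in terms of the variance of the number of sinks of a random W-graph. The constant in this bound does not depend on $n$. It follows that $O(n/\delta)$ critical times, computed from the characteristic polynomial alone, cut the time axis into intervals on which the transition matrix varies by at most $\delta$. This number is optimal up to a constant factor. Finally, we obtain a lower bound for the number of hidden states of a molecular motor from its relaxation curves.
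\end{abstract}

\section{Introduction}

A folding protein, a cooling atomic cluster and an enzyme running through its catalytic cycle all pass through several recognizable regimes before they reach a steady state. Such systems are commonly modeled by a Markov jump process on a finite set $\mathcal S$ of $n$ states. Its generator matrix $L$ has nonnegative off-diagonal entries and zero row sums. The probability distribution at time $t$ is the row vector $p(t)=p(0)e^{tL}$.

The succession of regimes is well understood if the rates have the form
\begin{equation}\label{arr}
L_{ij}=\kappa_{ij}e^{-U_{ij}/\varepsilon}
\end{equation}
and the temperature $\varepsilon$ tends to zero while the network stays fixed. Then $p(t)$ is nearly constant except around at most $n-1$ widely separated times. However, a large network at a given temperature is usually far from this limit. Its timescales overlap, and many slow pathways can outweigh a single fast one. If it is time-irreversible, it can also oscillate, so that probability enters and leaves the same state many times.

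Our goal is to answer two questions for an \emph{arbitrary} generator matrix. How many different regimes can the chain pass through? At which times can it change from one to the next? We measure change by the total variation distance
$$
d(p,q)=\tfrac12\sum_{j}|p_j-q_j| .
$$
The first question then asks for the length of the curve $t\mapsto p(t)$, and the second for its speed. We begin by recalling the works closest to ours.

\subsection{Background}

Freidlin and Wentzell \cite{FW,Wentzell} described chains with rates \eqref{arr} by a hierarchy of cycles, and expressed the exponential orders of their eigenvalues through optimal spanning forests, the W-graphs. Gan and Cameron \cite{GC} designed graph algorithms that find all critical timescales, with or without symmetry. They also proved sharp eigenvalue estimates in the case where the optimal W-graphs are unique. Recursive descriptions for more general families of rates were given by Betz and Le Roux \cite{BL}, Landim and Xu \cite{LX}, and Freidlin and Koralov \cite{FK}. All these results concern a limit in which the timescales separate.

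W-graphs also make sense at a fixed temperature. The matrix-forest theorem \cite{CA} expresses the resolvent of $L$ through them. Avena and Gaudilli\`ere \cite{AG} studied the corresponding random forests and linked the number of their roots to the spectrum. The resolvent describes the chain at an exponentially distributed time, and this averaging suppresses oscillations.

Several classical inequalities depend only on the number of states. Dmitriev and Dynkin \cite{DD} confined the eigenvalues to a sector determined by $n$. Aldous and Shepp \cite{AS} showed that the squared coefficient of variation of an absorption time is at least the reciprocal of the number of transient states. Yao \cite{Yao} bounded the rate at which its density can increase. Norris, Peres and Zhai \cite{NPZ} proved that a hitting time equals $t$ with probability at most $n/t$. Estimates of order $n/t$ are not integrable in time, so they do not limit the total motion.

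The total motion has been studied for consensus systems. Chazelle \cite{Chazelle} bounded it for time-dependent bidirectional networks, in terms of $n$ and the smallest interaction weight. Hendrickx and Tsitsiklis \cite{HT} used the monotonicity of sorted partial sums. Their argument gives a length $O(n)$ if the invariant distribution is uniform, but in general its constants depend on the ratios of the invariant probabilities. For time-reversible chains, the return probabilities decrease in time, and the bound $n-1$ follows at once by conditioning on the first visit to each state. We know of no earlier bound of linear order for general chains.

\subsection{Summary of main results}

Our point of departure is the problem posed in \cite{GC}: to find the critical timescales of a chain and describe it between them. We treat this problem for the probability distribution, without a small parameter.

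Our first result, Theorem \ref{thm:length}, is that for every generator matrix and every initial distribution
\begin{equation}\label{main1}
\boxed{\ \frac12\int_0^\infty\|\dot p(t)\|_1\,dt\le n-1.\ }
\end{equation}
The constant cannot be lowered. Thus the number $n-1$ of Wentzell's timescales is an exact bound at all temperatures, and no arrangement of cycles can exceed it. The proof goes through a quadratic inequality that couples all states. An argument that treats one state at a time cannot work, because a single $p_j(t)$ can have total variation of order $\sqrt n$. We also prove a discrete-time version.

The times at which this length is spent may depend on $p(0)$. Our second result, Theorem \ref{thm:speed}, locates them for all initial distributions at once. It bounds the derivative $Le^{tL}$ in terms of the variance of the number of sinks of a random W-graph, with a constant independent of $n$. Integration gives
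\begin{equation}\label{main2}
\boxed{\ \int_0^\infty\max_{i}\sum_j\Big|\frac{d}{dt}(e^{tL})_{ij}\Big|\,dt\le C(n-1),\ }
\end{equation}
where $C$ is an absolute constant. Algorithm 1 turns the bound into a list of $O(n/\delta)$ critical times, between which the transition matrix varies by at most $\delta$. Furthermore, the transition matrix is within $\delta$ of one of at most $n$ matrices built from W-graphs, except on a set of times of logarithmic measure $O(n/\delta)$.

The proofs borrow two known ideas. The first is to compare two independent copies of the chain up to their meeting, as Karlin and McGregor did \cite{KM}. The second is to split a path into its loop-erasure and a Poisson collection of loops \cite{Marchal,LeJan,Lawler}. Conditioning on the loop-erasure was applied to hitting times of reversible chains in \cite{NPZ}.

Section \ref{sec:W} collects what we need about W-graphs. The length bound is presented in Section \ref{sec:length}, and the critical timescales in Section \ref{sec:times}. Section \ref{sec:motor} treats molecular motors, and Section \ref{sec:concl} concludes. The two theorems are proved in Appendices \ref{appA} and \ref{appB}.

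\section{Markov chains and random W-graphs}\label{sec:W}

In this Section, we fix the notation and introduce the function that replaces Wentzell's exponents at a positive temperature.

\subsection{Continuous-time Markov chains}

We assume only that $2\le n<\infty$. The chain need not be irreducible. Matrices are measured in the norm
$$
\|M\|=\max_i\sum_j|M_{ij}|.
$$
It is submultiplicative and equals one on stochastic matrices. Hence $\|Le^{tL}\|$ is nonincreasing in $t$. By Gershgorin's theorem, the eigenvalues of $L$ and of all its principal submatrices have nonpositive real parts. For $s>0$ we put
$$
Z(s)=\det(sI-L),\qquad R(s)=s(sI-L)^{-1}.
$$
The matrix $R(s)$ is stochastic. We write $x_+=\max\{x,0\}$.

\subsection{Random W-graphs}

\begin{definition}{\bf (W-graph)}
A W-graph is a directed graph $g$ on $\mathcal S$ without cycles in which each vertex has at most one outgoing arc. The vertices with no outgoing arc are its \emph{sinks}, and their number is $N(g)$. The weight of $g$ is $\Pi(g)=\prod_{(i\to j)\in g}L_{ij}$.
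\end{definition}

Let $Z_m$ be the total weight of the W-graphs with $m$ sinks. Let $n_0\ge1$ be the least $m$ with $Z_m>0$. The matrix-forest theorem \cite{CA} (see also \cite{AG}) consists of two identities. The first is $Z(s)=\sum_mZ_ms^m$. Therefore,
$$
\Pb_s(g)=\frac{s^{N(g)}\Pi(g)}{Z(s)}
$$
is a probability distribution on W-graphs. The second is
\begin{equation}\label{forest}
R(s)_{ij}=\Pb_s(\text{the path from $i$ in $g$ ends at the sink $j$}).
\end{equation}

\subsection{The variance of the number of sinks}

\begin{definition}{\bf (Sink variance)}
The sink variance $v(s)$ is the variance of $N$ under $\Pb_s$.
\end{definition}

For any function $Y$ of the W-graph, $s\frac{d}{ds}\E_sY=\operatorname{Cov}_s(Y,N)$. Moreover, $\E_sN$ goes from $n_0$ to $n$ as $s$ goes from $0$ to $\infty$. Hence
\begin{equation}\label{vint}
v(s)=\Big(s\frac d{ds}\Big)^2\log Z(s)=\sum_k\frac{s\lambda_k}{(s+\lambda_k)^2},
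\qquad
\int_0^\infty v(s)\frac{ds}s=n-n_0\le n-1,
\end{equation}
where $\lambda_k$ are the eigenvalues of $-L$. One can regard $v(s)$ as a smoothed count of the eigenvalues of size about $s$. It is nonnegative even if they are complex.

\begin{lemma}\label{lem:amp}
For all $s>0$, $\ \|R(s)-R(s)^2\|\le2\min\{1,v(s)\}$.
\end{lemma}
\begin{proof}
The bound $2$ holds since $R$ is stochastic. We have $R-R^2=sR'(s)$. By \eqref{forest}, the entries in a row of this matrix are the covariances of $N$ with the indicators of disjoint events. Let $N'$ be an independent copy of $N$. As $N$ is an integer,
$$
\|R-R^2\|\le\E_s|N-\E_sN|\le\E_s|N-N'|\le\E_s(N-N')^2=2v(s).\qedhere
$$
\end{proof}

\section{The length of a trajectory}\label{sec:length}

In this Section, we state the sharp length bound, explain where it comes from, and show that it is optimal.

\subsection{The sharp bound}

\begin{definition}{\bf (Total ascent)}
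The total ascent of a state $j$ is its initial probability plus all later increases of its probability. In continuous and in discrete time, respectively,
$$
\Lambda_j=p_j(0)+\int_0^\infty(\dot p_j(t))_+\,dt,
\qquad
\Lambda_j=p_j(0)+\sum_{t=0}^\infty\big(p_j(t+1)-p_j(t)\big)_+ .
$$
\end{definition}

The total probability is conserved. Therefore, the length of the trajectory in the metric $d$ equals $\sum_j\Lambda_j-1$.

\begin{theorem}\label{thm:length}
Let $p(0)$ be any probability distribution on $n$ states.
\begin{enumerate}[(i)]
\item If $p(t)=p(0)e^{tL}$ for a generator matrix $L$, then
\begin{equation}\label{quad}
\sum_j\Lambda_j^2\le\sum_j\Lambda_j\le n .
\end{equation}
In particular, \eqref{main1} holds.
\item If $p(t)=p(0)P^t$ for a stochastic matrix $P$ with positive diagonal, then $\sum_jP_{jj}\Lambda_j^2\le\sum_j\Lambda_j$ and
$$
\sum_{t=0}^\infty d\big(p(t+1),p(t)\big)\le\sum_j\frac1{P_{jj}}-1 .
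$$
\end{enumerate}
\end{theorem}

The proof is given in Appendix \ref{appA}.

\begin{corollary}\label{cor:length}
For every continuous-time chain $X_t$ with $n$ states, the following statements hold.
\begin{enumerate}[(i)]
\item For each $\delta>0$, the time axis can be cut into at most $\lceil(n-1)/\delta\rceil$ intervals such that $d(p(t),p(t'))\le\delta$ whenever $t$ and $t'$ lie in the same interval.
\item For each $f:\mathcal S\to[0,1]$, the function $t\mapsto\E f(X_t)$ has total variation at most $n-1$.
\item For each set $A$ of $a$ states, $\sum_{j\in A}\Lambda_j\le(a+\sqrt{an})/2$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), cut the trajectory into pieces of equal length. For (ii), use $|\dot pf|\le\frac12\|\dot p\|_1$. For (iii), rewrite the first inequality in \eqref{quad} as $\sum_j(\Lambda_j-\frac12)^2\le n/4$ and apply the Cauchy--Schwarz inequality.
\end{proof}

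\begin{remark}
By linearity, $\int_0^\infty\|xLe^{tL}\|_1dt\le2(n-1)\|x\|_1$ for every row vector $x$. An estimate of this form is equivalent to maximal $L^1$-regularity \cite{KP}. Thus Theorem \ref{thm:length} gives the best maximal regularity constant for the master equation on $n$ states.
\end{remark}

\subsection{An explanation of the quadratic inequality}

We outline the idea in continuous time. Let $x(t)$ and $y(t)$ solve the master equation. The minors $x_iy_j-x_jy_i$ evolve as a signed distribution of two independent copies of the chain that are removed when they meet. The signed flux of meetings at the state $j$ is the Wronskian $\dot x_jy_j-x_j\dot y_j$. Therefore, the Wronskians, summed in absolute value over all states and times, are bounded by the initial minors.

We apply this to $x(t)=p(t)$ and to the shifted \emph{velocity} $y(t)=\dot p(t+h)$, and integrate over the shift $h>0$. The initial minors give at most the sum of the total variations of the functions $p_j$. The Wronskians give
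$$
\sum_j\iint_{t<t'}\big|\dot p_j(t)\dot p_j(t')-p_j(t)\ddot p_j(t')\big|\,dt\,dt' .
$$
If we test the integrand against the sign of its first term, the second term integrates to a boundary term. What remains is half the sum of the \emph{squares} of the total variations. Thus a sum of $n$ squares is bounded by the corresponding sum of first powers, which forces the latter to be $O(n)$.

\subsection{Illustrative examples}\label{sec:ex}

In all three examples, the chain starts at state $1$.

\begin{example}[A metastable ladder]\label{ex:ladder}
Let the only nonzero rates be $L_{k,k+1}=e^{-k/\varepsilon}$, $1\le k<n$. For fixed $x>0$ and $\varepsilon\to0$, the distribution at time $xe^{k/\varepsilon}$ tends to the one with mass $e^{-x}$ at $k$ and mass $1-e^{-x}$ at $k+1$. The limiting curve runs along $n-1$ edges of the probability simplex. Hence the constant in \eqref{main1} is optimal.

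Let $M<1/\delta$ be a positive integer. The limiting curve contains $(n-1)M+1$ points at mutual distances greater than $\delta$. So the count in Corollary \ref{cor:length}(i) is optimal up to rounding $1/\delta$.
\end{example}

\begin{example}[A directed ring]\label{ex:ring}
Let the chain jump from $j$ to $j+1$ modulo $n$ at rate $\lambda$. The vector $(e^{2\pi ij/n})_j$ is an eigenvector of $-L$ with eigenvalue $\zeta=\lambda(1-e^{2\pi i/n})$. Pairing $\dot p$ with it gives
$$
\|\dot p(t)\|_1\ge|\zeta|e^{-t\re\zeta},\qquad|\zeta|=2\lambda\sin\frac\pi n,\qquad\re\zeta=2\lambda\sin^2\frac\pi n .
$$
The length is at least $n/(2\pi)$, although all rates are equal. A length of order $n$ is still left after time $n^2/\lambda$. For the discrete-time ring with holding probability $\alpha\in(0,1)$, the same calculation gives a length of at least $n/(4\pi\alpha)$. So Theorem \ref{thm:length}(ii) has the correct order in both $n$ and $\alpha$.
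\end{example}

\begin{example}[A ring with one slow state]
Take a ring with $n=k+1$ states. State $1$ is left at rate $q=k^{-1/2}$, and the others at rate one. The Laplace transform of $p_1$ is $1/h(z)$, where $h(z)=z+q-q(1+z)^{-k}$. For large $k$ and $0\le\varphi\le4\pi q$, define $\xi$ by $k\arctan\xi=2\pi-\varphi$. Then $\xi\sim2\pi/k$ and
$$
h(i\xi)=q(1-\rho\cos\varphi)+i(\xi-q\rho\sin\varphi),\qquad\rho=(1+\xi^2)^{-k/2}=1-O(1/k).
$$
The imaginary part changes sign on this range of $\varphi$, and the real part is $O(k^{-3/2})$. At a zero of the imaginary part we obtain $\int_0^\infty|\dot p_1|\,dt\ge|i\xi/h(i\xi)-1|\ge c\sqrt n$ with $c>0$. So the order $\sqrt n$ in Corollary \ref{cor:length}(iii) is attained by a single state.
\end{example}

\section{The critical timescales at any temperature}\label{sec:times}

In this Section, we determine when the motion can take place, for all initial states simultaneously.

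\subsection{The speed of the transition matrix}

An isolated eigenvalue of size $s$ produces a change around the time $1/s$. Example \ref{ex:ring} shows that $m$ eigenvalues of size $s$ can keep the chain moving until the time $m^2/s$. Accordingly, we define
$$
\tau(s)=\frac{\max\{1,v(s)\}^2}{s},\qquad k_r(x)=\min\{x^{1/2},x^{-r}\}.
$$

\begin{theorem}\label{thm:speed}
For each integer $r\ge1$ there is a constant $C_r$, depending only on $r$, such that for every finite generator matrix $L$ and every $t>0$,
\begin{equation}\label{speed}
t\,\|Le^{tL}\|\le C_r\int_0^\infty v(s)\,k_r\Big(\frac t{\tau(s)}\Big)\frac{ds}s .
\end{equation}
Consequently, $\int_0^\infty\|Le^{tL}\|\,dt\le C(n-1)$ with $C=3C_1$.
\end{theorem}

The second statement follows from the first by \eqref{vint}, since $\int_0^\infty k_1(x)\,dx/x=3$. Inequality \eqref{speed} is proved in Appendix \ref{appB}. The key point is that an oscillation can persist only if its period is measured out precisely by many short steps, and the presence of such steps makes $v$ large.

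In words, the eigenvalues of size about $s$ allow an amount of motion of order $v(s)$, most of which is allotted to times of order $\tau(s)$. Both orders are attained by the ring. There $Z(s)=(s+\lambda)^n-\lambda^n$, so that $v(\lambda)\sim n/4$ and $\tau(\lambda)\sim n^2/(16\lambda)$.

\begin{remark}
The integrand in \eqref{speed} is a nondecreasing function of $v(s)$. Hence $v$ can be replaced, both there and in $\tau$, by any upper bound. Since $\re\lambda_k\ge0$, one such bound is $\sum_{\lambda_k\ne0}\min\{s/|\lambda_k|,|\lambda_k|/s\}$. Its integral against $ds/s$ is at most $2(n-1)$. So it suffices to know the moduli of the eigenvalues up to a constant factor.
\end{remark}

\subsection{Algorithm 1 for the critical times}

\begin{quote}
{\bf Algorithm 1}\\
{\bf Input:} a generator matrix $L\ne0$ and a positive integer $K$.\\
{\tt (1)} Compute $Z(s)$, and from it $n_0$, $v(s)$ and $\tau(s)$.\\
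{\tt (2)} Form the increasing function
$$
\Theta(t)=\frac1{n-n_0}\int_0^\infty v(s)\,\Phi\Big(\frac t{\tau(s)}\Big)\frac{ds}s,\qquad
\Phi(x)=\begin{cases}\frac23\sqrt x,&x\le1,\\[2pt]1-\frac1{3x},&x\ge1.\end{cases}
$$
{\tt (3)} Output the times $0=t_0<t_1<\dots<t_K=\infty$ such that $\Theta(t_k)=k/K$.
\end{quote}

\begin{corollary}\label{cor:alg}
If $t$ and $t'$ lie in the same interval $[t_{k-1},t_k)$, then
$$
\|e^{tL}-e^{t'L}\|\le\frac{C(n-1)}K .
$$
\end{corollary}
\begin{proof}
We have $x\Phi'(x)=k_1(x)/3$. Hence \eqref{speed} with $r=1$ reads $\|Le^{tL}\|\le C(n-n_0)\Theta'(t)$. Integrate this between $t$ and $t'$.
\end{proof}

Thus $O(n/\delta)$ intervals suffice for an accuracy $\delta<1$. The same list serves all initial distributions and all chains with the given spectrum. By Example \ref{ex:ladder}, the order $n/\delta$ is needed even for one trajectory.

\subsection{Description of the chain between the changes}

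If $Z_m>0$, let $F_m$ be the stochastic matrix
$$
(F_m)_{ij}=\frac1{Z_m}\sum\Pi(g),
$$
where the sum runs over the W-graphs with $m$ sinks in which the path from $i$ ends at the sink $j$. Let $m(t)$ be the smallest maximizer of $Z_mt^{-m}$.

\begin{corollary}\label{cor:descr}
For every generator matrix,
$$
\int_0^\infty\|e^{tL}-F_{m(t)}\|\,\frac{dt}t\le(C+10)(n-1).
$$
In particular, the times at which the error exceeds $\delta$ form a set of measure at most $(C+10)(n-1)/\delta$ on the $\log t$ axis.
\end{corollary}
\begin{proof}
Put $s=1/t$, $R=R(s)$ and $M=\frac1t\int_0^te^{uL}du$. Then $I-R=-tLR$ and $e^{tL}-I=tLM$. Also $M=R(I-tL)M=R(M+I-e^{tL})$. Therefore,
$$
e^{tL}-R=(I-R)e^{tL}+R(e^{tL}-I)=-tLe^{tL}R-(R-R^2)(M+I-e^{tL}).
$$
By Lemma \ref{lem:amp}, $\|e^{tL}-R\|\le t\|Le^{tL}\|+6v(s)$.

By \eqref{forest}, $R=\E_sF_N$. Since $m(t)$ is a most likely value of $N$, we have $\Pb_s(N\ne m(t))\le\Pb_s(N\ne N')\le2v(s)$ for an independent copy $N'$. Hence $\|R-F_{m(t)}\|\le4v(s)$. Add the two bounds, integrate, and use Theorem \ref{thm:speed} and \eqref{vint}.
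\end{proof}

\subsection{Interpretation in the case of exponentially small rates}

Let the rates have the form \eqref{arr}, and let $n_0=1$. Let $\mathcal V_m$ be the least sum of the exponents $U_{ij}$ over a W-graph with $m$ sinks. Wentzell's exponents $\Delta_m=\mathcal V_m-\mathcal V_{m+1}$ are nonincreasing in $m$ \cite{Wentzell,GC}.

Put $s=e^{-\theta/\varepsilon}$, where $\theta$ is not one of the $\Delta_m$. As $\varepsilon\to0$, the number $N$ concentrates at the minimizer of $\mathcal V_m+m\theta$, which is $1+\#\{m:\Delta_m>\theta\}$. Therefore, in the variable $\theta$, the measure $v(s)\,ds/s$ converges to the sum of unit masses at $\Delta_1,\dots,\Delta_{n-1}$. Moreover, $s\tau(s)$ stays between two positive constants. It follows that $\Theta(e^{\theta/\varepsilon})$ tends to the fraction of the exponents $\Delta_m$ lying below $\theta$. Thus Algorithm 1 recovers the timescales $e^{\Delta_m/\varepsilon}$ in the limit, with or without symmetry.

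\section{An application: hidden states of molecular motors}\label{sec:motor}

In this Section, we read Theorem \ref{thm:length} as a constraint on kinetic models. The Aldous--Shepp inequality is used in this way to bound the number of steps in a motor's cycle from its waiting times \cite{SB}. Our bound needs only ensemble averages.

Suppose that an ensemble of motors is prepared in an arbitrary way at time zero, and that the external conditions are constant afterwards. An instrument reports the reading $o$ with probability $O_{jo}$ if a motor is in state $j$. The observed histogram is $y(t)=p(t)O$. A stochastic matrix does not increase total variation distances. Hence, for any observation times $t_0<\dots<t_K$,
$$
n\ge1+\sum_{k=1}^Kd\big(y(t_{k-1}),y(t_k)\big).
$$
Neither the rates, nor the network, nor the matrix $O$ has to be known.

For example, the kinesin model in \cite[Section 7]{GC} has four mechanical conformations, each in two chemical states. So $n=8$, and the observed length is at most $7$. Now prepare the motors in one conformation, and apply Corollary \ref{cor:length}(iii) with $a=2$. The total ascents of its two states add up to at most $(2+\sqrt{16})/2=3$. Therefore, all later rises in the population of this conformation add up to at most $2$. This holds for every temperature, free energy landscape and rate of the chemical switch. A larger value would rule out all such models at once.

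\section{Conclusion}\label{sec:concl}

We have shown that the distribution of a continuous-time Markov chain with $n$ states travels a distance of at most $n-1$, and that metastable chains are extremal for this bound. The variance of the number of sinks of a random W-graph controls the times at which the motion can occur. It yields a list of critical times of optimal order, which agrees with Wentzell's timescales in the zero-temperature limit.

Two questions remain open. We have not found the best constant in \eqref{main2}. Example \ref{ex:ladder} shows that it is at least $2$, and we conjecture that it equals $2$. We also do not know whether $n$ in \eqref{main1} can be replaced by the expected number of distinct states that the chain visits.

\begin{appendices}

\section{Proof of Theorem \ref{thm:length}}\label{appA}

For real row vectors $x$ and $y$, put
$$
D(x,y)=\sum_{i<j}|x_iy_j-x_jy_i| .
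$$
A matrix is called substochastic if it is nonnegative and its row sums are at most one.

\begin{proof}
We work in discrete time and pass to the limit at the end. There are four steps.
\begin{description}
\item[Step 1:] For every substochastic matrix $P$,
\begin{equation}\label{wedge}
\sum_jP_{jj}\big|(xP)_jy_j-x_j(yP)_j\big|\le D(x,y)-D(xP,yP).
\end{equation}
\item[Step 2:] Let $f(0),f(1),\dots$ be nonnegative numbers that decay geometrically. Put $g(t)=f(t+1)-f(t)$ and $V=\sum_t|g(t)|$. Then
\begin{equation}\label{scalar}
\sum_{0\le t\le t'}\big|f(t+1)g(t')-f(t)g(t'+1)\big|\ge\frac{V^2-f(0)^2}2 .
\end{equation}
\item[Step 3:] Let $P$ be substochastic, with positive diagonal and all row sums less than one. Let $p(t)=p(0)P^t$, where $p(0)$ is a probability distribution. Then
\begin{equation}\label{disc}
\sum_jP_{jj}\Lambda_j^2\le\sum_j\Lambda_j\le\sum_j\frac1{P_{jj}} .
\end{equation}
\item[Step 4:] Both parts of the theorem are limits of \eqref{disc}.
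\end{description}

\subsection*{Step 1}
Put $w_{kl}=x_ky_l-x_ly_k$. The corresponding minor of the pair $xP$, $yP$ is $\sum_{k,l}w_{kl}P_{ki}P_{lj}$. Hence
$$
2D(xP,yP)\le\sum_{k,l}|w_{kl}|\sum_{i\ne j}P_{ki}P_{lj}
\le2D(x,y)-\sum_j\sum_{k,l}|w_{kl}|P_{kj}P_{lj}.
$$
In the last sum, keep only the terms with $l=j$ or $k=j$. Since $w_{jj}=0$ and $|w_{kl}|=|w_{lk}|$, they add up to
$$
2\sum_jP_{jj}\sum_k|w_{kj}|P_{kj}\ge2\sum_jP_{jj}\Big|\sum_kw_{kj}P_{kj}\Big| .
$$
Finally, $\sum_kw_{kj}P_{kj}=(xP)_jy_j-x_j(yP)_j$. This proves \eqref{wedge}.

\subsection*{Step 2}
Put $c(t)=\sum_{t'\ge t}|g(t')|$. Since $f\ge0$, each term of \eqref{scalar} is at least
$$
\Big|f(t+1)\,|g(t')|-f(t)\,|g(t'+1)|\Big| .
$$
For fixed $t$, the sum over $t'\ge t$ is therefore at least
$$
\big|f(t+1)c(t)-f(t)c(t+1)\big|=\big|g(t)c(t)+f(t)|g(t)|\big|\ge|g(t)|c(t)+f(t)g(t).
$$
In the last inequality we multiplied the expression inside the absolute value by the sign of $g(t)$. Now
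$$
2|g(t)|c(t)=c(t)^2-c(t+1)^2+g(t)^2,\qquad2f(t)g(t)=f(t+1)^2-f(t)^2-g(t)^2 .
$$
Add these identities and sum over $t$. The sum telescopes to $V^2-f(0)^2$, which gives \eqref{scalar}.

\subsection*{Step 3}
All sequences in this step decay geometrically. Put
$$
a_j=p_j(0),\qquad q(t)=p(t+1)-p(t),\qquad V_j=\sum_t|q_j(t)| .
$$
Note that $q(t+1)=q(t)P$. Fix an integer $h\ge0$. Apply \eqref{wedge} to $x=p(t)$ and $y=q(t+h)$, and sum over $t\ge0$. The right-hand side telescopes, so
$$
\sum_jP_{jj}\sum_{t\ge0}\big|p_j(t+1)q_j(t+h)-p_j(t)q_j(t+h+1)\big|
\le D\big(p(0),q(h)\big)\le\sum_j(1-a_j)|q_j(h)| .
$$
Sum over $h\ge0$ and apply \eqref{scalar} to each $f=p_j$. We obtain
$$
\sum_jP_{jj}\frac{V_j^2-a_j^2}2\le\sum_j(1-a_j)V_j .
$$
Since $p_j(t)\to0$, the decreases of $p_j$ add up to $\Lambda_j$, while its increases add up to $\Lambda_j-a_j$. Hence $V_j=2\Lambda_j-a_j\le2\Lambda_j$ and $V_j^2-a_j^2=4\Lambda_j(\Lambda_j-a_j)$. It follows that
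$$
\sum_jP_{jj}\Lambda_j^2\le\sum_j(1-a_j+P_{jj}a_j)\Lambda_j\le\sum_j\Lambda_j .
$$
By the Cauchy--Schwarz inequality, $(\sum_j\Lambda_j)^2\le(\sum_jP_{jj}^{-1})(\sum_jP_{jj}\Lambda_j^2)$. This proves \eqref{disc}.

\subsection*{Step 4}
Let $P$ be stochastic with positive diagonal. Apply Step 3 to $\beta P$, where $0<\beta<1$. The total ascents for this matrix are
$$
p_j(0)+\sum_t\beta^t\big(\beta p_j(t+1)-p_j(t)\big)_+,\qquad\text{where }p(t)=p(0)P^t .
$$
They increase to $\Lambda_j$ as $\beta\uparrow1$. So \eqref{disc} holds for $P$, which is statement (ii).

For statement (i), apply \eqref{disc} to $P=e^{hL}$ and let $h\to0$. Then $P_{jj}\to1$. The sum $\sum_k(p_j(kh+h)-p_j(kh))_+$ never exceeds $\int_0^\infty(\dot p_j)_+dt$. On each bounded time interval it converges to the corresponding integral, because $\dot p_j$ is continuous. Hence the discrete total ascents converge to the continuous ones, and \eqref{quad} follows.
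\end{proof}

\section{Proof of Theorem \ref{thm:speed}}\label{appB}

We split the motion into frequency bands and estimate how long each band survives. Some notation and four lemmas come first.

Consider the matrix functions $F(\xi)=\int e^{-i\xi u}\mu(du)$ of $\xi\in\mathbb R$, where $\mu$ is an $n\times n$ matrix of finite complex measures on $\mathbb R$. With the norm
$$
\|F\|_*=\max_i\sum_j|\mu_{ij}|(\mathbb R)
$$
they form a Banach algebra under pointwise matrix multiplication. Scalar functions are identified with multiples of $I$. We use the following facts.
\begin{itemize}
\item A constant matrix has $\|M\|_*=\|M\|$. The Fourier transform of a probability measure has norm one.
\item For $a>0$, the function $(a+i\xi-L)^{-1}$ is the transform of $e^{-au}e^{uL}\mathbf 1_{u>0}\,du$. Its norm is $1/a$.
\item For $f\in C_c^1(\mathbb R)$, the norm $\|f\|_*$ is at most an absolute constant times $\|f\|_{L^2}+\|f'\|_{L^2}$. This follows from the Cauchy--Schwarz inequality with the weight $1+u^2$ and Plancherel's identity.
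\item The dilation $f_\omega(\xi)=f(\xi/\omega)$ has the same norm as $f$.
\end{itemize}
A \emph{band filter} is a smooth scalar function supported in $\{\frac12\le|\xi|\le3\}$. We write $A\lesssim B$ if $A\le cB$, where $c$ depends only on $r$ and on the fixed cutoff functions involved. It never depends on $n$ or $L$.

\begin{lemma}\label{lem:smooth}
Let $\nu$ be a positive measure on $(0,\infty)$ with $\int u\,\nu(du)<\infty$, and let $\Psi(z)=\int(1-e^{-zu})\nu(du)$. For every band filter $f$ and every $\omega>0$,
$$
\big\|f_\omega(\xi)e^{-\Psi(i\xi)}\big\|_*\lesssim\exp\Big(-\frac{\omega^2}{40}\int_{u\le1/\omega}u^2\,\nu(du)\Big).
$$
\end{lemma}
\begin{proof}
By scaling, we may take $\omega=1$. Put $W=\int_{u\le1}u^2\nu(du)$. The part of $\nu$ on $(1,\infty)$ contributes a factor that is the transform of a compound Poisson distribution. It has norm one, and so does any factor $e^{ic\xi}$ with real $c$. Hence it suffices to bound $\|f\phi\|_*$, where
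$$
\phi(\xi)=\exp\Big(-\int_{u\le1}(1-e^{-i\xi u}-i\xi u)\,\nu(du)\Big).
$$
For $\frac12\le|\xi|\le3$ and $u\le1$ we have $1-\cos\xi u\ge2\xi^2u^2/\pi^2\ge u^2/20$. So $|\phi|\le e^{-W/20}$ and $|\phi'|\le3We^{-W/20}$ on the support of $f$. Therefore, $\|f\phi\|_*\lesssim(1+W)e^{-W/20}\lesssim e^{-W/40}$.
\end{proof}

Fix $\sigma>0$. Let $\gamma$ be a self-avoiding directed path, possibly a single vertex, and let $\Pi(\gamma)$ be the product of the rates along it. Let $L^\gamma$ be obtained from $L$ by deleting the rows and columns of all vertices of $\gamma$. Put $Z^\gamma(s)=\det(sI-L^\gamma)$. The empty matrix has determinant one and trace zero. Define
$$
a(\gamma)=\frac{\sigma\,\Pi(\gamma)Z^\gamma(\sigma)}{Z(\sigma)},\qquad
\nu_\gamma(du)=\big(\tr e^{uL}-\tr e^{uL^\gamma}\big)e^{-\sigma u}\frac{du}u,
$$
$$
\Psi_\gamma(z)=\int_0^\infty(1-e^{-zu})\,\nu_\gamma(du),\qquad m_\gamma=\int_0^\infty u\,\nu_\gamma(du).
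$$
Here $a(\gamma)$ is the law of the loop-erasure of the chain stopped at an exponential time of rate $\sigma$ \cite{Marchal,AG}. The measure $\nu_\gamma$ is the intensity of the durations of the loops that meet $\gamma$ \cite{LeJan,Lawler}. We prove directly the properties that we need.

\begin{lemma}\label{lem:loops}
The numbers $a(\gamma)$ and the measures $\nu_\gamma$ are nonnegative, and the following statements hold.
\begin{enumerate}[(i)]
\item For $\re z>-\sigma$ and all states $x,y$,
$$
\big[\sigma(\sigma+z-L)^{-1}\big]_{xy}=\sum_{\gamma:\,x\to y}a(\gamma)e^{-\Psi_\gamma(z)} .
$$
\item The numbers $a(\gamma)$ form a probability distribution on the paths starting at $x$. Its expectation $\E_x$ satisfies
$$
\E_xm_\gamma=\frac1\sigma,\qquad\E_xm_\gamma^2\le\frac2{\sigma^2},\qquad\E_x\int_0^\infty u^2\nu_\gamma(du)\le\frac1{\sigma^2}.
$$
\item For every $\gamma$ and every $s\ge\sigma$,
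$$
\int_0^\infty u(1-su)e^{-(s-\sigma)u}\,\nu_\gamma(du)\le\frac{v(s)}s .
$$
\end{enumerate}
\end{lemma}
\begin{proof}
The real monic polynomial $Z^\gamma$ has all its roots in the closed left half-plane. Hence its coefficients are nonnegative, and $a(\gamma)\ge0$. The matrix $e^{uL^\gamma}$ describes the chain killed on $\gamma$. So $0\le\tr e^{uL^\gamma}\le\tr e^{uL}\le n$. Thus $\nu_\gamma\ge0$, and all the integrals converge.

(i) Apply Cramer's rule, and group the permutations in the cofactor by the path from $x$ to $y$ that they contain. This gives
$$
\big[(w-L)^{-1}\big]_{xy}=\sum_{\gamma:\,x\to y}\Pi(\gamma)\frac{Z^\gamma(w)}{Z(w)},\qquad\re w>0 .
$$
For $\re\lambda\ge0$, Frullani's integral gives
$$
\frac{\sigma+z+\lambda}{\sigma+\lambda}=\exp\int_0^\infty(1-e^{-zu})e^{-(\sigma+\lambda)u}\frac{du}u .
$$
Multiply over the eigenvalues of $-L^\gamma$, and divide by the product over those of $-L$. We obtain
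\begin{equation}\label{ratio}
\frac{Z^\gamma(\sigma+z)}{Z(\sigma+z)}=\frac{Z^\gamma(\sigma)}{Z(\sigma)}e^{-\Psi_\gamma(z)},
\end{equation}
and (i) follows.

(ii) Summing (i) over $y$ gives $\sum_\gamma a(\gamma)e^{-\Psi_\gamma(z)}=\sigma/(\sigma+z)$, where $\gamma$ runs over the paths starting at $x$. Evaluate this identity and its first two derivatives at $z=0$. The total mass is one, $\E_xm_\gamma=1/\sigma$, and
$$
\E_x\Big(m_\gamma^2+\int u^2\nu_\gamma(du)\Big)=\frac2{\sigma^2}.
$$
It remains to use $\E_xm_\gamma^2\ge(\E_xm_\gamma)^2$.

(iii) By \eqref{ratio}, $\log Z(s)-\log Z^\gamma(s)$ differs from $\Psi_\gamma(s-\sigma)$ by a constant. Apply $\frac d{ds}s\frac d{ds}$ to both. The integral in (iii) is then equal to
$$
\frac1s\Big[v(s)-\Big(s\frac d{ds}\Big)^2\log Z^\gamma(s)\Big].
$$
The subtracted term is a variance, because $Z^\gamma$ has nonnegative coefficients. Hence it is nonnegative.
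\end{proof}

The next lemma turns an upper bound on the sink variance into a lower bound on the randomness supplied by short loops.

\begin{lemma}\label{lem:short}
Suppose that
\begin{equation}\label{cond}
\omega>0,\qquad s\ge16\omega,\qquad v(s)\le\frac s{32\omega}.
\end{equation}
Take $\sigma=8\omega$ and put $W_\gamma=\int_{u\le1/\omega}u^2\nu_\gamma(du)$. Then for every state $x$,
$$
\E_x\exp\Big(-\frac{\omega^2W_\gamma}{40}\Big)\le1-\frac{\omega^2}{320\,s\sigma}.
$$
\end{lemma}
\begin{proof}
The function $(1-su)e^{-(s-\sigma)u}$ is at least $(1-su)^2$ if $su\le1$, and at least $1-su$ otherwise. So it is always at least $1-2su$. It is also at least $-1$, because $s-\sigma\ge s/2$ and $(y-1)e^{-y/2}\le1$ for $y\ge1$.

Use the first bound for $u\le1/\omega$ and the second for $u>1/\omega$ in Lemma \ref{lem:loops}(iii). With $b_\gamma=\int_{u>1/\omega}u\,\nu_\gamma(du)$, we get
$$
m_\gamma-2b_\gamma-2sW_\gamma\le\frac{v(s)}s\le\frac1{4\sigma}.
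$$
Hence $2sW_\gamma\ge Y$, where $Y=\big(m_\gamma-2b_\gamma-\frac1{4\sigma}\big)_+$.

By Lemma \ref{lem:loops}(ii), $\E_xb_\gamma\le\omega\,\E_x\int u^2\nu_\gamma(du)\le1/(8\sigma)$. Therefore, $\E_xY\ge1/(2\sigma)$. Also $\E_xY^2\le\E_xm_\gamma^2\le2/\sigma^2$. Put $\alpha=\omega^2/(80s)$, so that $\alpha\le\sigma/4$. Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$,
$$
\E_xe^{-\omega^2W_\gamma/40}\le\E_xe^{-\alpha Y}\le1-\frac\alpha{2\sigma}+\frac{\alpha^2}{\sigma^2}\le1-\frac\alpha{4\sigma}.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:life}
Suppose that \eqref{cond} holds and $t\ge1/\omega$. Let $G(\xi)=(t^{-1}+i\xi-L)^{-1}$. Then $\|f_\omega G\|_*\lesssim s/\omega^2$ for every band filter $f$.
\end{lemma}
\begin{proof}
Let $\sigma=8\omega$ and $Q(\xi)=\sigma(\sigma+i\xi-L)^{-1}$. Since $\|Q\|_*=1$, the series
$$
G=\frac1\sigma\sum_{l\ge1}\Big(1-\frac1{\sigma t}\Big)^{l-1}Q^l
$$
converges in norm. By Lemma \ref{lem:loops}(i), the entries in row $x$ of $Q^l$ are sums of the terms
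$$
a(\gamma_1)\cdots a(\gamma_l)\exp\big(-\Psi_{\gamma_1}(i\xi)-\dots-\Psi_{\gamma_l}(i\xi)\big).
$$
Here $\gamma_1$ starts at $x$, and each further path starts where the previous one ends. Each such sequence occurs in exactly one entry of the row. Apply Lemma \ref{lem:smooth} to the measure $\nu_{\gamma_1}+\dots+\nu_{\gamma_l}$. Then sum over $\gamma_l,\gamma_{l-1},\dots,\gamma_1$ in turn, using Lemma \ref{lem:short}. This gives
$$
\|f_\omega Q^l\|_*\lesssim\max_x\sum_{\gamma_1,\dots,\gamma_l}\prod_{k=1}^la(\gamma_k)e^{-\omega^2W_{\gamma_k}/40}\le\Big(1-\frac{\omega^2}{320\,s\sigma}\Big)^l,
$$
with an implied constant independent of $l$. Summing the geometric series proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
Fix $r\ge1$ and $t>0$. Put $z=t^{-1}+i\xi$ and $G=(z-L)^{-1}$. For $\omega\ge1/t$, let $s(\omega)$ be the least $s$ satisfying \eqref{cond}. It exists since $v$ is continuous and bounded. Put
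$$
T_\omega=\min\Big\{t,\frac{s(\omega)}{\omega^2}\Big\},\qquad\bar v(\omega)=\min\{1,v(\omega)\}.
$$
Note that $\omega T_\omega\ge1$.

\subsection*{Step 1: Averaging in time}
The function $LG^{r+1}$ is the transform of $\frac{u^r}{r!}e^{-u/t}Le^{uL}\mathbf 1_{u>0}\,du$. The $\ell^1$ norm of each row of $Le^{uL}$ is nonincreasing in $u$. Keeping only $0<u<t$, we obtain
\begin{equation}\label{avg}
t\|Le^{tL}\|\le e\,(r+1)!\;t^{-r}\|LG^{r+1}\|_* .
\end{equation}

\subsection*{Step 2: Splitting into frequency bands}
Fix a smooth even function $\chi$ that equals one on $[-1,1]$ and is supported in $[-2,2]$. Put $\psi(\xi)=-\xi\chi'(\xi)$. Fix a band filter $\eta$ that equals one on $\{1\le|\xi|\le2\}$, and hence on the support of $\psi$. We have
$$
\chi_\Omega=\chi_{1/t}+\int_{1/t}^\Omega\psi_\omega\frac{d\omega}\omega .
$$
As $LG^{r+1}$ is the transform of an integrable function, $\chi_\Omega LG^{r+1}$ converges to it in norm as $\Omega\to\infty$. Therefore,
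\begin{equation}\label{split}
\|LG^{r+1}\|_*\le\|\chi_{1/t}LG^{r+1}\|_*+\int_{1/t}^\infty\|\psi_\omega LG^{r+1}\|_*\frac{d\omega}\omega .
\end{equation}

For a given $\omega$, put $H=(\omega-L)G=I+(\omega-z)G$. Since $R(\omega)-R(\omega)^2=-\omega L(\omega-L)^{-2}$,
\begin{equation}\label{factor}
LG^{r+1}=-\frac1\omega\big(R(\omega)-R(\omega)^2\big)H^2G^{r-1}.
\end{equation}
By Lemma \ref{lem:life} and the equality $\|G\|_*=t$, we have $\|f_\omega G\|_*\lesssim T_\omega$ for both band filters $f=\eta$ and $f=\xi\eta$. Moreover,
$$
(\omega-z)\eta_\omega=(\omega-t^{-1})\eta_\omega-i\omega(\xi\eta)_\omega .
$$
Hence $\|\eta_\omega H\|_*\lesssim1+\omega T_\omega\lesssim\omega T_\omega$. Now $\psi_\omega H^2G^{r-1}=\psi_\omega(\eta_\omega H)^2(\eta_\omega G)^{r-1}$. So \eqref{factor} and Lemma \ref{lem:amp} give
$$
\|\psi_\omega LG^{r+1}\|_*\lesssim\bar v(\omega)\,\omega\,T_\omega^{r+1}.
$$

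For the first term in \eqref{split}, take any $\omega\in[1/t,2/t]$. The function $\chi_{2/t}$ equals one on the support of $\chi_{1/t}$. Also $\|(\omega-z)\chi_{2/t}\|_*\lesssim1/t$, so that $\|\chi_{2/t}H\|_*\lesssim1$. Then \eqref{factor} gives $\|\chi_{1/t}LG^{r+1}\|_*\lesssim\bar v(\omega)t^r$. For these $\omega$ we have $T_\omega=t$, so this is at most a constant times $\bar v(\omega)\omega T_\omega^{r+1}$. Average over $\omega\in[1/t,2/t]$, and combine with \eqref{avg} and \eqref{split}. We arrive at
\begin{equation}\label{bands}
t\|Le^{tL}\|\lesssim\int_{1/t}^\infty\bar v(\omega)\,\omega t\,\Big(\frac{T_\omega}t\Big)^{r+1}\frac{d\omega}\omega .
\end{equation}

\subsection*{Step 3: Summing the bands}
By the minimality of $s(\omega)$, we have $v(s)>s/(32\omega)$ whenever $16\omega\le s<s(\omega)$. Let $\mathcal D$ be the set of pairs $(\omega,s)$ such that
$$
16\omega\le s\le\omega^2t,\qquad v(s)>\frac s{32\omega}.
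$$
Since $T_\omega/t=\min\{\omega^2t,s(\omega)\}/(\omega^2t)$,
$$
\Big(\frac{T_\omega}t\Big)^{r+1}\le\Big(\frac{16}{\omega t}\Big)^{r+1}+(r+1)\int_0^\infty\mathbf 1_{\mathcal D}(\omega,s)\Big(\frac s{\omega^2t}\Big)^{r+1}\frac{ds}s .
$$
Substituting this into \eqref{bands} gives $t\|Le^{tL}\|\lesssim J_1+J_2$, where
$$
J_1=\int_{1/t}^\infty\frac{\bar v(s)}{(st)^r}\frac{ds}s,\qquad
J_2=\iint_{\mathcal D}\frac{s^{r+1}}{t^r\omega^{2r+1}}\frac{d\omega}\omega\frac{ds}s .
$$
Write $w=\max\{1,v(s)\}$. Then $v(s)=\bar v(s)w$, and the integrand in \eqref{speed} equals
\begin{equation}\label{integrand}
v(s)\,k_r\Big(\frac t{\tau(s)}\Big)=\bar v(s)\min\Big\{\sqrt{st},\ \frac{w^{2r+1}}{(st)^r}\Big\}.
\end{equation}
For $st\ge1$, this is at least the integrand of $J_1$.

In $J_2$, fix $s$. If $(\omega,s)\in\mathcal D$, then $v(s)>\frac12$, so $\bar v(s)\ge\frac12$. Furthermore,
$$
\omega\ge\omega_0:=\max\Big\{\sqrt{s/t},\ \frac s{32w}\Big\}.
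$$
The integral over $\omega$ is therefore at most
$$
\frac{s^{r+1}}{t^r\omega_0^{2r+1}}\lesssim\min\Big\{\sqrt{st},\ \frac{w^{2r+1}}{(st)^r}\Big\},
$$
which is at most twice \eqref{integrand}. Thus both $J_1$ and $J_2$ are bounded by a constant times the integral in \eqref{speed}. The theorem is proved.
\end{proof}

\end{appendices}

\begin{thebibliography}{99}
\bibitem{AS} D. Aldous and L. Shepp, The least variable phase type distribution is Erlang, \emph{Stochastic Models} 3 (1987).
\bibitem{AG} L. Avena and A. Gaudilli\`ere, Random spanning forests, Markov matrix spectra and well distributed points, arXiv:1310.1723.
\bibitem{BL} V. Betz and S. Le Roux, Multi-scale metastable dynamics and the asymptotic stationary distribution of perturbed Markov chains, \emph{Stochastic Process. Appl.} 126 (2016).
\bibitem{Chazelle} B. Chazelle, The total $s$-energy of a multiagent system, \emph{SIAM J. Control Optim.} 49 (2011).
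\bibitem{CA} P. Chebotarev and R. Agaev, Forest matrices around the Laplacian matrix, \emph{Linear Algebra Appl.} 356 (2002).
\bibitem{DD} N. Dmitriev and E. Dynkin, On characteristic roots of stochastic matrices, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 10 (1946).
\bibitem{FK} M. Freidlin and L. Koralov, Metastable distributions of Markov chains with rare transitions, \emph{J. Stat. Phys.} 167 (2017).
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.
\bibitem{GC} T. Gan and M. Cameron, A graph-algorithmic approach for the study of metastability in Markov chains, arXiv:1607.00078.
\bibitem{HT} J. M. Hendrickx and J. N. Tsitsiklis, Convergence of type-symmetric and cut-balanced consensus seeking systems, \emph{IEEE Trans. Automat. Control} 58 (2013).
\bibitem{KP} N. J. Kalton and P. Portal, Remarks on $\ell_1$ and $\ell_\infty$-maximal regularity for power-bounded operators, \emph{J. Aust. Math. Soc.} 84 (2008).
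\bibitem{KM} S. Karlin and J. McGregor, Coincidence probabilities, \emph{Pacific J. Math.} 9 (1959).
\bibitem{LX} C. Landim and T. Xu, Metastability of finite state Markov chains: a recursive procedure to identify slow variables for model reduction, arXiv:1512.06597.
\bibitem{Lawler} G. F. Lawler, Topics in loop measures and the loop-erased walk, arXiv:1709.07531.
\bibitem{LeJan} Y. Le Jan, \emph{Markov Paths, Loops and Fields}, Lecture Notes in Math. 2026, Springer, 2011.
\bibitem{Marchal} P. Marchal, Loop-erased random walks, spanning trees and Hamiltonian cycles, \emph{Electron. Commun. Probab.} 5 (2000).
\bibitem{NPZ} J. Norris, Y. Peres and A. Zhai, Surprise probabilities in Markov chains, arXiv:1408.0822.
\bibitem{SB} M. J. Schnitzer and S. M. Block, Statistical kinetics of processive enzymes, \emph{Cold Spring Harb. Symp. Quant. Biol.} 60 (1995).
\bibitem{Wentzell} A. D. Wentzell, On the asymptotics of eigenvalues of matrices with elements of order $\exp\{-V_{ij}/(2\varepsilon^2)\}$, \emph{Soviet Math. Dokl.} 13 (1972).
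\bibitem{Yao} R. Yao, A proof of the steepest increase conjecture of a phase-type density, \emph{Stochastic Models} 18 (2002).
\end{thebibliography}

\end{document}
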